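\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Singular Riemannian foliations and characteristic numbers]{Singular
Riemannian foliations of any dimension and characteristic numbers}
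\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented manifold of even dimension, with a singular
Riemannian foliation whose regular leaves have dimension $p$. For every $p$ we
determine which real characteristic numbers of $M$ are always sums of residues
at the components of the singular set. For $p=1$ all of them are, by a theorem
of Prokhorenkov and Richardson. We prove that the same holds for $p=3$, that
for odd $p\geq 5$ these numbers are exactly the linear combinations of the
Euler characteristic and the signature, and that for even $p$ there are none.
If the singular set is nonempty, and either consists of point leaves or is
modeled on isometric actions of $\R^p$, we obtain closed formulas for all
Pontryagin numbers, whatever the value of $p$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PR}, I. Prokhorenkov and K. Richardson write the characteristic
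numbers of a closed manifold with a singular Riemannian flow as sums of
residues at the components of the singular set. Here we drop the assumption
that the leaves have dimension at most one. For each leaf dimension we find
exactly which characteristic numbers obey a residue formula, and we construct
the residues.

Our reference for foliations is \cite{Mo}. Throughout, $M$ is a closed,
connected, oriented manifold of dimension $n=2m$. A \textbf{singular
Riemannian foliation} $\F$ of $M$ is a partition into connected immersed
submanifolds, the leaves, with two properties. The smooth vector fields tangent
to all leaves span the tangent spaces of each leaf; and, for some metric, a
geodesic that starts orthogonal to a leaf stays orthogonal to the leaves. Let
$p\geq1$ be the largest dimension of a leaf, and let $q=n-p$. Leaves of
dimension $p$ are \textbf{regular}, and the union $\Sigma$ of the other leaves
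is the \textbf{singular set}. A set is \textbf{saturated} if it is a union of
leaves. A form $\omega$ is \textbf{basic} if contraction with vectors tangent
to the leaves annihilates $\omega$ and $d\omega$. We do not assume that the
leaves are closed or that $\F$ is orientable.

A \textbf{characteristic polynomial} is a real $\mathrm{SO}(n)$-invariant
homogeneous polynomial $\phi$ of degree $m$ on $\mathfrak{o}(n)$. It is the sum
of a multiple of the Euler polynomial $e$ and a \textbf{Pontryagin polynomial},
that is, one representing a polynomial in the Pontryagin classes. We write
$\phi(\nabla)$ for the Chern--Weil form of a metric connection and $\phi[M]$ for
the characteristic number. The Hirzebruch polynomial is denoted by $L$, so that
$L[M]$ is the signature. Put
\begin{equation*}
\cR_p=
\begin{cases}
\text{all characteristic polynomials} & \text{if } p=1 \text{ or } p=3,\\
\R e+\R L & \text{if } p\geq 5 \text{ is odd},\\
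0 & \text{if } p \text{ is even}.
\end{cases}
\end{equation*}

We begin in Section \ref{structure} by enclosing each component $\Sigma_j$ of
$\Sigma$, which in general is not a manifold, in a saturated neighborhood with
smooth boundary. In Section \ref{operator} we show that for odd $p$ the twisted
signature operators on the complement can be deformed to invertible operators.
This turns certain curvature integrals over the complement into boundary terms.

Our main result is Theorem \ref{main}. It states that
\begin{equation*}
\phi[M]=\sum_j \Res_\phi(\F,\Sigma_j)\qquad\text{for all }\phi\in\cR_p ,
\end{equation*}
where the residue depends only on the oriented germ of $\F$ along $\Sigma_j$
and is rational when $\phi$ is, and that no such formula exists for any
$\phi\notin\cR_p$. In particular, a closed oriented manifold with a nonsingular
Riemannian foliation by three-dimensional leaves has no nonzero Pontryagin
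number (Corollary \ref{regularCor}).

The residue is a curvature integral corrected by a spectral invariant, and we
do not evaluate that invariant for a general germ. In Section \ref{closed} we
obtain residues in closed form, for all Pontryagin numbers and all $p$, when the
singular set is nonempty and keeps either of two features of flows. Theorem
\ref{abelian} shows that the formula of \cite{PR} holds unchanged if $\F$ is
given near $\Sigma$ by isometric actions of $\R^p$. Theorem \ref{points} treats
the foliations whose singular leaves are points.

The subject goes back to R. Bott \cite{Bott}, who computed characteristic
numbers from the isolated zeros of a Killing field. Arbitrary zero sets were
handled by M. Atiyah and I. Singer \cite{AS} and by P. Baum and J. Cheeger
\cite{BC}. Y. Carri\`ere \cite{Car} showed that a nonsingular Riemannian flow
forces the minimal volume, and hence the characteristic numbers, to vanish. The
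proof of \cite[Theorem 4.2]{PR} combines these ideas by collapsing the leaves
with bounded curvature. This method is not available for $p=3$, as a product of
two closed hyperbolic $3$-manifolds has positive minimal volume. For leaves of
higher dimension, the localization theorems in \cite{Mei,To,LS,Ca,CR} concern
invariants of the normal bundle or of basic cohomology rather than the
characteristic numbers of $M$. A formula for the Euler characteristic of $M$,
for a class of foliations with closed leaves, is in \cite{GR}.

For fiber bundles, J. Ebert \cite{Eb1} proved that the fiber integral of the
vertical $L$-class is zero if the fibers have odd dimension. He observed that in
fiber dimension three this accounts for all Pontryagin classes, and he showed in
\cite{Eb2} that there are no other universal relations. We use both facts.
Ebert's vanishing theorem depends on a gap in the spectrum of the fiberwise
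signature operator, which is absent when the leaves are not compact. In its
place we use an estimate and a compactness argument of J. \'Alvarez L\'opez and
Y. Kordyukov \cite{AK1,AK2}, together with a perturbation of order zero.

\section{The foliation near the singular set}\label{structure}

\subsection{Isolating neighborhoods}

We need two facts from \cite[Chapter 6]{Mo}. The set $\Sigma$ is closed, and it
is locally connected by the homothetic transformation lemma, so it has finitely
many components $\Sigma_j$. The closure of a regular leaf is a compact saturated
submanifold of $M\setminus\Sigma$.

An \textbf{isolating neighborhood} of $\Sigma_j$ is a compact saturated
$n$-dimensional submanifold with boundary that contains $\Sigma_j$ in its
interior and contains no other singular point.

\begin{lemma}\label{isolating}
Every neighborhood of $\Sigma_j$ contains an isolating neighborhood.
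\end{lemma}

\begin{proof}
Let $S$ be a compact saturated submanifold. Geodesics that leave $S$
orthogonally stay orthogonal to the leaves, so near $S$ the distance to $S$ is
constant along the leaves. Taking for $S$ the closure of the leaf through a
regular point $x$, we obtain a smooth basic function $f_x\geq0$ that is positive
at $x$ and vanishes near $\Sigma$.

Let $U_j\supseteq\Sigma_j$ be disjoint open sets, as small as we like. Some
finite sum $f$ of the functions $f_x$ is positive on the compact set
$M\setminus\bigcup U_j$. If $\varepsilon>0$ is a regular value of $f$ below its
minimum on that set, then $U_j\cap\{f\leq\varepsilon\}$ is an isolating
neighborhood.
\end{proof}

\subsection{Geometry on the complement}

On $M\setminus\Sigma$ let $\nu=TM/T\F$. A bundle-like metric $g$ consists of a
holonomy invariant metric on $\nu$, a complement to $T\F$, which we identify
with $\nu$, and a metric on $T\F$. The first of these determines the transverse
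Levi-Civita connection $\nabla^\nu$. It is locally pulled back from a
$q$-manifold, so its characteristic forms are basic and vanish in degrees above
$q$. An \textbf{adapted geometry} is a bundle-like metric together with a metric
connection $\nabla^{\F}$ on $T\F$. We then write
\begin{equation*}
\nabla=\nabla^{\F}\oplus\nabla^\nu .
\end{equation*}

Let $Y$ be a closed, saturated, two-sided hypersurface consisting of regular
points. The signed distance $r$ to $Y$ is basic near $Y$, so the flow of its
gradient preserves $\F$. This gives a collar $Y\times(-\varepsilon,\varepsilon)$
on which the foliation is the product of $\F|_Y$ with the foliation by points.
By \textbf{boundary data} on $Y$ we mean any collar with this property, together
with the product of an adapted geometry on $Y$ and $dr^2$.

A \textbf{regular piece} is a compact oriented $n$-manifold $C$ with a
nonsingular Riemannian foliation of dimension $p$ tangent to $\partial C$.

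\begin{lemma}\label{piece}
Let $C$ be a regular piece. Any boundary data on $\partial C$ agree near
$\partial C$ with an adapted geometry on $C$. If $p$ is odd, then $\chi(C)=0$.
\end{lemma}

\begin{proof}
Interpolate between the three constituents of the given metric and those of a
bundle-like metric on $C$, using a cutoff function of $r$. This function is
basic, so the metric on $\nu$ remains holonomy invariant. Then extend
$\nabla^\F$ as a metric connection.

The double of $C$ is now a closed manifold with a Riemannian foliation. If $p$
is odd, the map equal to $-1$ on $T\F$ and to $1$ on $\nu$ reverses the
orientation of its tangent bundle. So the Euler characteristic of the double,
which is $2\chi(C)$, vanishes.
\end{proof}

\section{Modification of the signature operator and localization}
\label{operator}

In this section $p$ is odd, and hence so is $q$. Let $C$ be a regular piece with
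an adapted geometry. Let $E$ be a Hermitian bundle with a unitary connection
whose curvature is annihilated by contraction with $T\F$. Any bundle associated
with $\nu$ by a unitary representation of $\mathrm{O}(q)$ is an example.

Give $\Lambda^i\nu^*\otimes\Lambda^jT^*\F\otimes E$ the bidegree $(i,j)$. The
covariant exterior derivative splits as $d=d'+d''+d'''$, with bidegrees $(0,1)$,
$(1,0)$ and $(2,-1)$, and $d'''$ has order zero. Since the curvature $d^2$ has
bidegree $(2,0)$,
\begin{equation}\label{dd}
(d')^2=0,\qquad d'd''+d''d'=0 .
\end{equation}
Let $\delta,\delta',\delta''$ be the formal adjoints, and put $D'=d'+\delta'$
and $D''=d''+\delta''$. Let $J$ be multiplication by $(-1)^i$ in bidegree
$(i,j)$. It commutes with $D'$ and anticommutes with $D''$. For $t\geq1$ we
consider the formally self-adjoint elliptic operator
\begin{equation*}
D_t=tD'+D''+J .
\end{equation*}

The signature involution $\tau$ sends bidegree $(i,j)$ to $(q-i,p-j)$, and
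$\tau d\tau=-\delta$. Comparing bidegrees, we see that $\tau$ anticommutes with
$D'$ and $D''$. It also anticommutes with $J$, because $q$ is odd. Thus $D_t$,
like $d+\delta$, interchanges the eigenbundles $\Lambda^\pm\otimes E$ of $\tau$.

\subsection{Estimate on a closed manifold}

The first lemma is the estimate of \'Alvarez L\'opez and Kordyukov mentioned in
the introduction. We prove it in the form that we need.

\begin{lemma}\label{cross}
If $C$ is closed, there is a constant $\kappa$ such that, for all $t\geq 1$ and
all smooth $E$-valued forms $\alpha$,
\begin{equation*}
\|(tD'+D'')\alpha\|^2\geq\tfrac12t^2\|D'\alpha\|^2+\|D''\alpha\|^2
-\tfrac12\kappa^2\|\alpha\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Choose a local orthonormal frame $e_1,\dots,e_q$ of $\nu$ whose dual forms $e^a$
are basic. Let $\varepsilon_a$ be exterior multiplication by $e^a$ and let
$\iota_a$ be contraction with $e_a$. Each $de^a$ has bidegree $(2,0)$. Hence
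$d\varepsilon_a+\varepsilon_ad$ has no component of bidegree $(1,1)$, and the
Lie derivative $d\iota_a+\iota_ad$ has none of bidegree $(-1,1)$. In other
words, $d'$ anticommutes with $\varepsilon_a$ and $\iota_a$. It therefore
anticommutes with
\begin{equation*}
\gamma=(\varepsilon_1-\iota_1)\cdots(\varepsilon_q-\iota_q).
\end{equation*}

Up to sign, $\gamma$ does not depend on the frame. So $\gamma d''\gamma^{-1}$ is
globally defined, and by \eqref{dd} it anticommutes with $d'$. Since $\gamma$
commutes with $\varepsilon_a-\iota_a$ and anticommutes with
$\varepsilon_a+\iota_a$, we have $\gamma\varepsilon_a\gamma^{-1}=-\iota_a$. Thus
$\gamma d''\gamma^{-1}$ has the same principal symbol as $\delta''$, and
$K=\delta''-\gamma d''\gamma^{-1}$ is a bundle endomorphism with
\begin{equation*}
d'\delta''+\delta''d'=d'K+Kd' .
\end{equation*}
This identity, \eqref{dd} and their adjoints give
\begin{equation*}
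\re\langle D'\alpha,D''\alpha\rangle
=\re\big(\langle Kd'\alpha,\alpha\rangle+\langle K\alpha,\delta'\alpha\rangle\big).
\end{equation*}
As $\|D'\alpha\|^2=\|d'\alpha\|^2+\|\delta'\alpha\|^2$, there is a constant
$\kappa$ such that
\begin{equation*}
2t\,|\re\langle D'\alpha,D''\alpha\rangle|\leq\kappa t\|D'\alpha\|\,\|\alpha\|
\leq\tfrac12t^2\|D'\alpha\|^2+\tfrac12\kappa^2\|\alpha\|^2 . \qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{gap}
If $C$ is closed and $t$ is sufficiently large, then
$\|D_t\alpha\|\geq\frac12\|\alpha\|$ for all $\alpha$.
\end{proposition}

\begin{proof}
Otherwise there are $t_k\to\infty$ and smooth $\alpha_k$ with $\|\alpha_k\|=1$
and $\|D_{t_k}\alpha_k\|<\frac12$. By Lemma \ref{cross}, the sequences
$t_k\|D'\alpha_k\|$ and $\|D''\alpha_k\|$ are bounded. Since $D'+D''$ is
elliptic, $\alpha_k$ is bounded in the Sobolev space $H^1$. We may assume that
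it converges to some $\alpha$, weakly in $H^1$ and strongly in $L^2$. Then
$\|\alpha\|=1$ and $D'\alpha=0$. Consequently
$\langle D'\alpha_k,J\alpha\rangle=\langle\alpha_k,JD'\alpha\rangle=0$ for every
$k$, and
\begin{equation*}
\re\langle D_{t_k}\alpha_k,J\alpha\rangle
=\re\langle D''\alpha_k,J\alpha\rangle+\re\langle\alpha_k,\alpha\rangle
\longrightarrow\re\langle JD''\alpha,\alpha\rangle+1 .
\end{equation*}
The limit is $1$, because $JD''$ is skew-symmetric. But the left side is at most
$\frac12$.
\end{proof}

\subsection{The contribution of the boundary}

Let $Y$ be a closed oriented $(n-1)$-manifold with a $p$-dimensional Riemannian
foliation, an adapted geometry and a bundle $E$ as above. Give
$Y\times[0,\infty)$ the product structures, and orient it so that its boundary
is $Y$. With $c(dr)$ denoting Clifford multiplication, on sections of
$\Lambda^+\otimes E$ we have
\begin{equation*}
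d+\delta=c(dr)(\partial_r+B),\qquad D_t=c(dr)(\partial_r+A_t).
\end{equation*}
The operators $B$ and $A_t$ on $Y$ are self-adjoint, since $c(dr)$ anticommutes
with $J$ and with the tangential parts of $d+\delta$, $D'$ and $D''$. All convex
combinations of $B$ and the $A_t$ are elliptic.

An element of $\ker A_t$ gives an element of $\ker D_t$ on $Y\times S^1$. So
$A_t$ is invertible for large $t$, by Proposition \ref{gap}. Let $\spf(B,A_t)$
be the net number of eigenvalues that pass from $(-\infty,0)$ to $[0,\infty)$
along the segment from $B$ to $A_t$. It is independent of $t$ for large $t$.

In terms of Chern roots $\pm x_i$, put
\begin{equation*}
\widehat{\cL}=\prod_i\frac{x_i/2}{\tanh(x_i/2)},\qquad \cL=2^m\widehat{\cL}.
\end{equation*}
The part of $\cL$ of degree $n$ is $L$. Let $\nabla^g$ be the Levi-Civita
connection, and let $T\cL$ be the Chern--Simons form of the segment from
$\nabla^g$ to $\nabla$, so that $d\,T\cL=\cL(\nabla)-\cL(\nabla^g)$. With $\eta$
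the eta invariant, define
\begin{equation}\label{bdef}
b(Y,E)=\frac{\eta(B)+\dim\ker B}{2}+\lim_{t\to\infty}\spf(B,A_t)
+\int_YT\cL\wedge\ch(E).
\end{equation}

Suppose that $Y$ bounds a compact oriented manifold $W$, not necessarily
foliated, over which $g$, $\nabla$, $E$ and its connection have been extended.
Write $\ind$ for the index from $\Lambda^+\otimes E$ to $\Lambda^-\otimes E$
with the Atiyah--Patodi--Singer boundary condition. By \cite[Theorem 3.10]{APS}
and the local index theorem,
\begin{equation*}
\ind(d+\delta)=\int_W\cL(\nabla^g)\ch(E)-\frac{\eta(B)+\dim\ker B}{2}.
\end{equation*}
By Stokes' theorem, for large $t$,
\begin{equation}\label{aps}
\int_W\cL(\nabla)\ch(E)-b(Y,E)=\ind(d+\delta)-\spf(B,A_t)\in\Z .
\end{equation}

\begin{proposition}\label{localization}
Let $C$ be a regular piece, with $p$ odd and with all structures of product form
near $Y=\partial C$. Then
\begin{equation*}
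\int_C\cL(\nabla)\ch(E)=b(Y,E).
\end{equation*}
Moreover $b(-Y,E)=-b(Y,E)$ for every $Y$ as above.
\end{proposition}

\begin{proof}
Let $C_\infty=C\cup(Y\times(-\infty,0])$. For $R$ large enough there are smooth
functions $\rho_0,\rho_1,\dots$ that are constant on $C$, depend only on $r$ on
the cylinder, and satisfy
\begin{equation*}
\sum\rho_k^2=1,\qquad\sum|d\rho_k|^2\leq\tfrac18 ,
\end{equation*}
with $\rho_0$ supported in the interior of $C\cup(Y\times[-R,0])$ and every
other $\rho_k$ supported in a portion of the cylinder of length less than $R$.
These functions are basic, so $[D_t,\rho_k]=c(d\rho_k)$ for all $t$. Since
$\sum\rho_k\,d\rho_k=0$, every compactly supported $\alpha$ satisfies
\begin{equation*}
\sum_k\|D_t(\rho_k\alpha)\|^2=\|D_t\alpha\|^2+\sum_k\|c(d\rho_k)\alpha\|^2
\leq\|D_t\alpha\|^2+\tfrac18\|\alpha\|^2 .
\end{equation*}
Each $\rho_k\alpha$ can be regarded as a form on one of two fixed closed
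manifolds, namely $Y\times\R/R\Z$ and the double of $C\cup(Y\times[-R,0])$. By
Proposition \ref{gap}, the left side is at least $\frac14\|\alpha\|^2$ once $t$
is large. Hence $D_t$ has no $L^2$ kernel on $C_\infty$.

Because $A_t$ is invertible, the kernel and cokernel of the boundary problem for
$D_t$ on $C$ consist of $L^2$ solutions on $C_\infty$ \cite[Section 3]{APS}.
Thus $\ind D_t=0$. The segment from $d+\delta$ to $D_t$ consists of elliptic
operators of product form near $Y$. Along it the index changes only through the
boundary condition, and it drops by one whenever an eigenvalue of the tangential
operator enters $[0,\infty)$. So $\ind D_t=\ind(d+\delta)-\spf(B,A_t)$, and the
first assertion follows from \eqref{aps}.

For the second, apply the first to $Y\times[0,1]$. The integrand is pulled back
from $Y$, so its part of degree $n$ is zero.
\end{proof}

\section{Computation of the characteristic numbers}

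We call $\phi$ \textbf{rational} if it has rational coefficients when written in
terms of the Euler and Pontryagin classes. We extend $\ch(E)$ and $b(Y,E)$
linearly to real linear combinations of bundles.

\begin{lemma}\label{Ephi}
Let $p$ be odd and let $\phi\in\cR_p$ be a Pontryagin polynomial. There is a
real linear combination $E_\phi$ of unitary representations of $\mathrm{O}(q)$,
with rational coefficients if $\phi$ is rational, such that
\begin{equation}\label{identity}
\phi(\nabla^F\oplus\nabla^\nu)=
\big[\cL(\nabla^F\oplus\nabla^\nu)\,\ch(E_\phi(\nu))\big]_n
\end{equation}
for all Euclidean bundles $F$ and $\nu$ of ranks $p$ and $q$ with metric
connections. Here $[\ ]_n$ is the part of degree $n$.
\end{lemma}

\begin{proof}
Let $0,\pm y_1,\dots,\pm y_{(q-1)/2}$ be the Chern roots of
$\nu\otimes\mathbb{C}$. Adjoin one further pair of roots $\pm x$, and expand
\begin{equation*}
\phi=\sum_kx^{2k}\phi_k(y),\qquad
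\frac{x/2}{\tanh(x/2)}=\sum_kl_kx^{2k}.
\end{equation*}
The coefficient $l_k$ is the Bernoulli number $B_{2k}$ divided by $(2k)!$, so it
is not zero. Put $z_i=e^{y_i}+e^{-y_i}-2=y_i^2+\cdots$. There is a unique
symmetric polynomial $\Psi$ of degree at most $n/4$ such that
\begin{equation*}
2^m\widehat{\cL}(y)\,\Psi(z)=\sum_k\phi_k(y)/l_k
\end{equation*}
modulo terms of cohomological degree greater than $n$. We have
\begin{equation*}
\sum_js^j\ch(\Lambda^j\nu\otimes\mathbb{C})=(1+s)\prod_i\big((1+s)^2+sz_i\big).
\end{equation*}
So the elementary symmetric functions of the $z_i$ are the Chern characters of
unique integer combinations of $\Lambda^0,\dots,\Lambda^{(q-1)/2}$. Substituting
these in $\Psi$ defines $E_\phi$.

The right side of \eqref{identity} is now $\sum_kl_kx^{2k}\phi_k/l_k=\phi$
whenever $F$ has the single pair of roots $\pm x$. This is the case $p=3$, and
for $p=1$ we set $x=0$. If $\phi=L$, then $\Psi=1$ and $E_\phi$ is the trivial
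line, and \eqref{identity} holds for every $p$.
\end{proof}

We can now define the residues for odd $p$. Choose an isolating neighborhood $N$
of $\Sigma_j$ and boundary data on $\partial N$. Extend $g$ and the metric
connection $\nabla$ over $N$ in any way. For a Pontryagin polynomial
$\phi\in\cR_p$, with $E_\phi$ as just constructed, put
\begin{equation}\label{resdef}
\Res_\phi(\F,\Sigma_j)=\int_N\phi(\nabla)-b(\partial N,E_\phi(\nu)).
\end{equation}
Put $\Res_e(\F,\Sigma_j)=\chi(N)$, and extend linearly to $\cR_p$. For even $p$
the only residue is $\Res_0=0$.

\begin{lemma}\label{welldefined}
The residue does not depend on these choices. It is rational if $\phi$ is
rational, and it is an integer for $\phi=e$ and $\phi=L$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Pontryagin polynomial. By Stokes' theorem, the integral in
\eqref{resdef} does not depend on the extension of $\nabla$. By Lemma
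\ref{isolating}, it suffices to compare two neighborhoods
$N'\subset\operatorname{int}N$, each with arbitrary boundary data. Extend these
data to an adapted geometry on the regular piece
$C=N\setminus\operatorname{int}N'$. Lemma \ref{Ephi} and Proposition
\ref{localization} give
\begin{equation*}
\int_N\phi(\nabla)-\int_{N'}\phi(\nabla)=\int_C\cL(\nabla)\ch(E_\phi)
=b(\partial N,E_\phi)-b(\partial N',E_\phi),
\end{equation*}
as required. Also $\chi(N)=\chi(N')$, by Lemma \ref{piece}. The residue of $L$
is an integer by \eqref{aps} with $W=N$.

Now let $\phi$ be a rational Pontryagin polynomial. The rational oriented
bordism of $B\mathrm{O}(p)\times B\mathrm{O}(q)$ vanishes in odd degrees. So for
some $k\geq1$, the union of $k$ copies of $\partial N$ bounds a manifold $W$
over which $T\F$ and $\nu$ extend as vector bundles $F_W$ and $\nu_W$. Extend
their metrics and connections, and separately extend $g$ and $\nabla$ to $TW$.
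We use \eqref{aps}, and the fact that $k\int_N\phi(\nabla)-\int_W\phi(\nabla)$
is a characteristic number of a closed manifold, to obtain
\begin{equation*}
k\Res_\phi(\F,\Sigma_j)\equiv
\int_W\Big(\phi(\nabla)-\cL(\nabla)\ch(E_\phi(\nu_W))\Big)\pmod{\Q}.
\end{equation*}
On the double of $W$, let $V$ be the bundle equal to $TW$ on the first half and
to $F_W\oplus\nu_W$ on the second. By \eqref{identity}, the last integral is the
value of the rational class $\phi(V)-\cL(V)\ch(E_\phi(\nu_W))$ on the double.
\end{proof}

The next lemma supplies the counterexamples.

\begin{lemma}\label{bundles}
Let $1\leq p\leq n$. Consider the space of Pontryagin polynomials that vanish on
all closed oriented $n$-manifolds which fiber with $p$-dimensional fibers. This
space is zero if $p$ is even. It has dimension at most one if $p\geq5$ is odd.
\end{lemma}

\begin{proof}
We may assume that $4$ divides $n$. Ebert's theorem \cite[Theorem A]{Eb2} says
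that if $4k>a$ and $0\neq c\in H^{4k}(B\mathrm{SO}(a);\Q)$, then the fiber
integral of $c$ is nonzero for some oriented smooth bundle with closed
$a$-dimensional fibers, unless $a$ is odd and $c$ is a multiple of the
Hirzebruch class. By Thom's theorem on the realization of homology classes, we
can take the base to be a closed oriented manifold of dimension $4k-a$.

We apply this to $s_k=\sum x_i^{2k}$, with $2\leq a<4k$. If $a\geq5$, then $s_k$
is not a multiple of the Hirzebruch class, since the latter contains the
monomial $x_1^2x_2^{2k-2}$. The class $s_k$ is additive and vanishes on the
tangent bundle of the base for dimensional reasons. We thus get a closed
oriented $4k$-manifold $M_{k,a}$, with $s_k[M_{k,a}]\neq0$ and with a fibration
by $a$-manifolds, whenever
\begin{equation*}
a\text{ is even and }0\leq a\leq4k,\qquad\text{or}\qquad
a\text{ is odd and }5\leq a<4k .
\end{equation*}
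For $a=0$ and $a=4k$ we take $\CP^{2k}$.

Let $I=(k_1\geq\dots\geq k_l)$ be a partition of $n/4$. If $p$ is even, write
$p=\sum a_i$ with $a_i$ even and $0\leq a_i\leq4k_i$. If $p\geq5$ is odd and
$k_1\geq2$, take $a_1=\min(p,4k_1-1)$ and distribute the even number $p-a_1$
among the other $a_i$ in the same way. Then $M_I=\prod M_{k_i,a_i}$ fibers with
$p$-dimensional fibers. As in \cite[Section 16]{MS}, the number $s_{I'}[M_I]$ is
zero unless $I'$ refines $I$, and it is nonzero for $I'=I$. So the $M_I$ are
linearly independent in rational bordism. For even $p$ we have used every
partition, and for odd $p$ every partition except $(1,\dots,1)$.
\end{proof}

\begin{theorem}\label{main}
Let $n$ be even, let $1\leq p\leq n$, and let $\phi$ be a characteristic
polynomial.
\begin{enumerate}
\item Suppose that $\phi\in\cR_p$. For every closed oriented $n$-manifold $M$
with a singular Riemannian foliation $\F$ whose regular leaves have dimension
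$p$,
\begin{equation*}
\phi[M]=\sum_j\Res_\phi(\F,\Sigma_j),
\end{equation*}
the sum being over the components of the singular set. Each residue depends only
on the germ of $\F$ along $\Sigma_j$, up to orientation preserving foliated
diffeomorphism, and it is rational if $\phi$ is.

\item Suppose that $\phi\notin\cR_p$. Then some closed oriented $n$-manifold $M$
with $\phi[M]\neq0$ has a $p$-dimensional Riemannian foliation with empty
singular set. Hence no definition of residues makes the formula true for $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $p$ is odd. Choose disjoint isolating neighborhoods $N_j$
with boundary data, and extend the data to an adapted geometry on
$C=M\setminus\bigcup\operatorname{int}N_j$. By Lemma \ref{piece},
$\chi(M)=\sum\chi(N_j)$. For a Pontryagin polynomial in $\cR_p$, Lemma
\ref{Ephi} and Proposition \ref{localization} give
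\begin{align*}
\phi[M]&=\sum_j\int_{N_j}\phi(\nabla)+\int_C\cL(\nabla)\ch(E_\phi)\\
&=\sum_j\Big(\int_{N_j}\phi(\nabla)-b(\partial N_j,E_\phi)\Big).
\end{align*}
The remaining assertions follow from Lemmas \ref{isolating} and
\ref{welldefined}.

(2) Write $\phi=ae+\psi$ with $\psi$ a Pontryagin polynomial, and suppose that
$\phi[M]=0$ whenever $M$ has a nonsingular Riemannian foliation of dimension
$p$. Reversing the orientation shows that $ae$ and $\psi$ both have this
property. The fibers of a fiber bundle form a Riemannian foliation. If $p$ is
even, then $\psi=0$ by Lemma \ref{bundles}, and $a=0$ because
$\chi(S^p\times S^{n-p})\neq0$. If $p\geq5$ is odd, the space in Lemma
\ref{bundles} contains $L$ by (1), so $\psi$ is a multiple of $L$. In all cases
$\phi\in\cR_p$.
\end{proof}

\begin{corollary}\label{regularCor}
Let $M$ be a closed oriented manifold with a nonsingular Riemannian foliation.
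If the leaves have odd dimension, the signature of $M$ is zero. If they have
dimension three, all Pontryagin numbers of $M$ are zero.
\end{corollary}

\begin{remark}
For $p=1$ and a Pontryagin polynomial $\phi$, the form
$\phi(\nabla)=\phi(\nabla^\nu)$ vanishes on $C$. The terms $b$ then add up to
zero and may be omitted. For oriented flows and suitable boundary data, what
remains is the residue of \cite{PR}; see the proof of Theorem \ref{abelian}.
That residue can be irrational. For $p_1$ at an isolated zero in dimension four,
with weights $\lambda_1,\lambda_2$, it is
$\lambda_1/\lambda_2+\lambda_2/\lambda_1$.
\end{remark}

\begin{example}
The Riemannian hypothesis cannot be dropped. The connected sum of two copies of
$\CP^2$ and two copies of $S^1\times S^3$ has Euler characteristic zero, so it
has a foliation by three-dimensional leaves \cite{Th}. Its signature is $2$.
\end{example}

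\section{Residues in closed form}\label{closed}

The germ of $\F$ along a nonempty singular set restricts all of the regular
leaves, so for special germs more numbers localize than those in $\cR_p$. In
this section $p$ may have either parity. We use two known results.

The first is Molino's structure theorem \cite[Chapters 3--5]{Mo}, which we apply
to the double of a connected regular piece $C$. The orthonormal frame bundle $P$
of $\nu$ has an $\mathrm{O}(q)$-invariant lifted foliation, whose leaves are the
holonomy covers of the leaves of $\F$. The vector fields preserving it span
$TP$. Composing their flows, we find for each $z_0\in P$ a smooth family of
foliated diffeomorphisms $\Phi_z$, defined for $z$ near $z_0$, with
$\Phi_z(z_0)=z$. In particular, all leaf closures in $P$ are diffeomorphic as
foliated manifolds. They are the fibers of an $\mathrm{O}(q)$-equivariant fiber
bundle.

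The second is Novikov's theorem, in the following form \cite{No,KS}. Rational
Pontryagin classes extend to natural classes of topological $\R^k$-bundles, or
equivalently of microbundles.

\subsection{The abelian case}

Let $Z$ be a component of the zero set of a Killing field $X$. Let
$\lambda_1,\dots,\lambda_m$ be the weights of $X$ on $TM|_Z$, and let
$a_1,\dots,a_m$ be the corresponding formal roots. With the orientation
conventions of \cite{BC,PR}, the Baum--Cheeger residue is
\begin{equation*}
\mathrm{BC}_\phi(X,Z)=
\frac{\phi(\lambda_1+a_1,\dots,\lambda_m+a_m)}
{\prod_{\lambda_i\neq0}(\lambda_i+a_i)}\,[Z].
\end{equation*}
Oriented singular Riemannian flows are isometric near each $\Sigma_j$
\cite[Theorem 2.7]{PR}, so the next theorem extends their formula to all $p$.
For related vanishing theorems for bundles with aspherical fibers, see
\cite{HLLR}.

\begin{theorem}\label{abelian}
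Suppose that $\Sigma\neq\emptyset$, and that each $\Sigma_j$ has a saturated
neighborhood on which the leaves are the orbits of an action of $\R^p$ that is
isometric for some metric. For each $j$, let $X_j$ be the Killing field of any
nonzero element of $\R^p$. Then for every Pontryagin polynomial $\phi$,
\begin{equation*}
\phi[M]=\sum_j\sum_Z\mathrm{BC}_\phi(X_j,Z),
\end{equation*}
where $Z\subseteq\Sigma_j$ runs over the components of the zero set of $X_j$ in
$\Sigma_j$.
\end{theorem}

\begin{proof}
Take disjoint isolating neighborhoods $N_j$ on which the actions are defined.
The closure of $\R^p$ in the isometry group of $N_j$ is a torus, and $\R^p$ acts
locally freely away from $\Sigma_j$. Choose invariant boundary data for which
the generating fields of a basis of $\R^p$ are orthonormal and
$\nabla^\F$-parallel. Extend $g$ and $\nabla$ invariantly over $N_j$, and as an
adapted geometry over the complement.

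Near $\partial N_j$, the operator $\nabla_{X_j}$ is the Lie derivative. So the
equivariant characteristic form of $\phi$ reduces there to $\phi(\nabla^\nu)$,
which is zero. Extend this equivariant form by zero to the double of $N_j$. The
localization formula \cite[Theorem 7.13]{BGV} gives
$\int_{N_j}\phi(\nabla)=\sum_Z\mathrm{BC}_\phi(X_j,Z)$. It remains to prove that
$\int_C\phi(\nabla)=0$ for each component $C$ of the complement. Note that
$\partial C\neq\emptyset$, since $M$ is connected.

Let $Y$ be a component of $\partial C$, and let $T_Y$ be the closure of $\R^p$
in the isometry group of $Y$. An element of $T_Y$ that fixes a transverse frame
also fixes the generating fields, so it is the identity. Over the collar of $Y$,
therefore, $T_Y$ acts freely on $P$, commuting with $\mathrm{O}(q)$, and the
lifted leaves are the orbits of $\R^p$. It follows that every leaf closure in
$P$ is diffeomorphic to one torus $T=\R^k/\Z^k$, foliated by the translates of a
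$p$-dimensional subspace $V\subseteq\R^k$.

A foliated diffeomorphism of $T$ that fixes $0$ lifts to a map $f=A+\beta$ of
$\R^k$, where $A\in\mathrm{GL}(k,\Z)$, the map $\beta$ is periodic, $f(0)=0$ and
$f(V)=V$. Since $Av=\lim_{s\to\infty}f(sv)/s$, also $A(V)=V$. The same argument
shows that each $T_Y$ is isomorphic to $T$ as a foliated group. We fix such
isomorphisms.

By a chart at $z\in P$ we mean a foliated diffeomorphism from $T$ onto the leaf
closure through $z$ that sends $0$ to $z$. Using the maps $\Phi_z$, cover $C$ by
open sets $U_a$ with sections $\sigma_a$ of $P$ and smooth families $h_a(x)$ of
charts at $\sigma_a(x)$. We arrange that every $U_a$ meeting a small
neighborhood of $\partial C$ lies in a collar, and we take the orbit maps of
$T_Y$ as its charts. Write $\sigma_b=\sigma_ag_{ab}$, let $R_g$ denote the
action of $g\in\mathrm{O}(q)$, and put
\begin{equation*}
f_{ab}(x)=h_a(x)^{-1}\circ R_{g_{ab}(x)}^{-1}\circ h_b(x).
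\end{equation*}
This is a cocycle of foliated diffeomorphisms of $(T,0)$, equal to the identity
near $\partial C$. Lift it to $\R^k$, restrict it to $V$, and rescale it as in
Alexander's trick:
\begin{equation*}
f^s_{ab}(x)(v)=s^{-1}f_{ab}(x)(sv),\qquad v\in V,\quad 0<s<\infty .
\end{equation*}
This family of cocycles extends continuously to $s=0$ by the derivatives at $0$,
which are transition functions for $T\F$. It extends continuously to $s=\infty$
by the linear parts $A_{ab}|_V$, which are locally constant in $x$.

We obtain a topological $\R^p$-bundle over $(C/\partial C)\times[0,\infty]$. At
one end it is $T\F$, trivialized near $\partial C$ by the generating fields. At
the other end it is a flat vector bundle with a parallel trivialization near
$\partial C$. By Novikov's theorem, the forms $p_i(\nabla^\F)$, $i\geq1$,
represent zero in $H^*(C,\partial C;\R)$. Now $\phi(\nabla)$ is the sum of
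$\phi(\nabla^\nu)=0$ and of products of these forms with closed forms. Hence
$\int_C\phi(\nabla)=0$.
\end{proof}

\subsection{The case of point leaves}

Suppose now that $p\geq2$, that $\Sigma\neq\emptyset$, and that every singular
leaf is a point. Then $\Sigma_j$ is a closed submanifold, and we take for $N_j$
a small closed tube around it. By \cite[Chapter 6]{Mo}, the normal exponential
map identifies $\F|_{\partial N_j}$ with a foliation of the unit normal bundle
that is tangent to the fibers and is Riemannian on each round fiber $S^{d-1}$.
By \cite{GG} and \cite[Corollary 1.2]{LW}, this foliation of $S^{d-1}$ is one of
the following: a single leaf, the Hopf fibration of $S^{15}$ by $7$-spheres, or
the orbits of a linear action of $\mathrm{SU}(2)$ with finite isotropy groups
and $d\geq8$.

\begin{lemma}\label{round}
The leaves of $\partial N_j$ carry natural metrics of constant curvature one,
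which form a smooth metric on $T\F|_{\partial N_j}$. Some leaf is diffeomorphic
to $S^p$.
\end{lemma}

\begin{proof}
In the first two cases the leaves are great spheres. In the third, let $H$ be
the identity component of the group of orthogonal maps of $\R^d$ that preserve
every leaf. Its isotropy groups $H_v$, $v\neq0$, all have the same dimension. By
the slice theorem, the identity component $H_v^0$ fixes the normal space of the
orbit at $v$, which has codimension three in $\R^d$. As $d>6$, any two such
spaces share a vector $w\neq0$, so that $H_v^0=H_w^0=H_{v'}^0$. This common
group acts trivially, and hence $\dim H=3$.

The skew maps tangent to the leaves thus form a space of constant dimension
three, and so a smooth bundle of Lie algebras $\mathfrak{su}(2)$ over
$\Sigma_j$. A multiple of the Killing form gives the required metrics. Finally,
every irreducible summand of $\R^d$ is quaternionic and contains the weights
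$\pm1$. So a nontrivial element of $\mathrm{SU}(2)$ fixes a subspace of
codimension at least four. The elements of finite order lie in countably many
conjugacy classes, each of dimension at most two. Therefore almost every orbit
is free.
\end{proof}

Let $C=M\setminus\bigcup\operatorname{int}N_j$ and $G=\mathrm{O}(q)$. By Lemma
\ref{round} and Molino's theorem, the lifted leaves over $C$ are the fibers of a
$G$-equivariant $S^p$-bundle $\pi:P\to W$. The isotropy groups of $G$ on $W$ are
the holonomy groups of the leaves, and these are finite. Over $\partial W$ the
fibers are round, so there $P$ is the unit sphere bundle of an equivariant
Euclidean bundle $V$ of rank $p+1$. The quotient $D(V)/G$ of its disk bundle is
an orbifold with boundary $\partial C$.

Gluing the components of $D(V)/G$ to the tubes $N_j$ gives closed oriented
orbifolds $\overline{N}_j$. As a space, $\overline{N}_j$ is $N_j$ with each leaf
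of its boundary collapsed to a point. For an isolated point with a quaternionic
or octonionic Hopf fibration as its link, it is $\mathbb{H}P^{n/4}$ or the
Cayley plane. The next formula is an analogue of the projective bundle formula
of Conner and Floyd for involutions \cite{CF}. Its proof uses the familiar fact
that a smooth sphere bundle bounds a topological disk bundle.

\begin{theorem}\label{points}
Suppose that $p\geq2$, that $\Sigma\neq\emptyset$, and that all singular leaves
are points. Then for every Pontryagin polynomial $\phi$,
\begin{equation*}
\phi[M]=\sum_j\phi[\overline{N}_j].
\end{equation*}
\end{theorem}

\begin{proof}
Let $Q=P\cup D(V)$, and let $\overline{C}=Q/G$, a closed oriented orbifold. The
pieces of $D(V)/G$ occur in $\overline{C}$ and in the $\overline{N}_j$ with
opposite orientations. Adding Chern--Weil integrals, we get
\begin{equation*}
\phi[M]=\phi[\overline{C}]+\sum_j\phi[\overline{N}_j].
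\end{equation*}

We denote Borel constructions by a subscript $G$. Since the isotropy groups are
finite, $H^*(Q_G;\Q)=H^*(\overline{C};\Q)$, and $H^*(W_G;\Q)=H^*(W/G;\Q)$
vanishes in degrees above $q$. The open cones on the fibers of $P_G\to W_G$ form
a topological $\R^{p+1}$-bundle $\xi$, whose total space contains $Q_G$. We
write $\pi$ also for its projection. The vertical tangent microbundle of $\xi$
is $\pi^*\xi$. Along $Q_G$ the fibers of $\xi$ are smooth, and this microbundle
is represented by the vector bundle $\Theta$ that equals $T\F\oplus\R$ on $P$
and $\pi^*V$ on $D(V)$.

The bundle $\nu$ descends to $W_G$, and over the boundary it splits as
$\nu_\partial\oplus\R$. The tangent bundle of $\overline{C}$ is $T\F\oplus\nu$
on $P$ and $V\oplus\nu_\partial$ on $D(V)$. Thus $T\overline{C}\oplus\R$ and
$\Theta\oplus\pi^*\nu$ agree on both parts. Their gluing maps differ by a
constant automorphism of a trivial plane bundle, which a choice of sign makes a
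rotation. So the two bundles are isomorphic. By Novikov's theorem, the total
Pontryagin class of $\overline{C}$ is $\pi^*(p(\xi)p(\nu))$. Since $n>q$, it
follows that $\phi[\overline{C}]=0$.
\end{proof}

Our last example shows that a nonempty singular set does not by itself restore
localization, and that $\R^p$ cannot be replaced by an arbitrary group of
isometries in Theorem \ref{abelian}.

\begin{example}
Let $\Lambda^2_+$ be the bundle of self-dual two-forms on $S^4$, and let $M_0$
be the unit sphere bundle of $\Lambda^2_+\oplus\R^6$. This $12$-manifold bounds.
The group $\mathrm{SO}(5)$ acts on it with regular orbits $\CP^3$ and singular
set $S^4\times S^5$. The Milnor hypersurface $M_1\subset\CP^3\times\CP^4$ is a
$\CP^3$-bundle over $\CP^3$, and $s_3[M_1]=-\binom73=-35$.

Remove a saturated tube $\CP^3\times D^6$ from each of $M_0$ and $M_1$, and glue
the boundaries leaf to leaf. Patching the metrics as in Lemma \ref{piece} gives
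a singular Riemannian foliation of a connected manifold $M$ that is bordant to
$M_0\sqcup M_1$. The foliations of $M$ and $M_0$ have the same germ along their
singular sets, but $s_3[M]=-35$ and $s_3[M_0]=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK1} J. A. \'Alvarez L\'opez and Y. A. Kordyukov, \emph{Long time
behavior of leafwise heat flow for Riemannian foliations}, Compositio Math.
\textbf{125} (2001), 129--153.

\bibitem{AK2} J. A. \'Alvarez L\'opez and Y. A. Kordyukov, \emph{Adiabatic
limits and spectral sequences for Riemannian foliations}, Geom. Funct. Anal.
\textbf{10} (2000), 977--1027.

\bibitem{APS} M. F. Atiyah, V. K. Patodi, and I. M. Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

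\bibitem{BC} P. Baum and J. Cheeger, \emph{Infinitesimal isometries and
Pontryagin numbers}, Topology \textbf{8} (1969), 173--193.

\bibitem{BGV} N. Berline, E. Getzler, and M. Vergne, \emph{Heat kernels and
Dirac operators}, Springer, Berlin, 1992.

\bibitem{Bott} R. Bott, \emph{Vector fields and characteristic numbers},
Michigan Math. J. \textbf{14} (1967), 231--244.

\bibitem{Ca} F. C. Caramello Jr., \emph{Equivariant basic cohomology of singular
Riemannian foliations}, arXiv:2209.12334.

\bibitem{CR} F. C. Caramello Jr. and L. Ribeiro dos Santos,
\emph{Infinitesimally polar Killing foliations via geometric resolutions},
arXiv:2610.25582.

\bibitem{Car} Y. Carri\`ere, \emph{Les propri\'et\'es topologiques des flots
riemanniens retrouv\'ees \`a l'aide du th\'eor\`eme des vari\'et\'es presque
plates}, Math. Z. \textbf{186} (1984), 393--400.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps},
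Springer, Berlin, 1964.

\bibitem{Eb1} J. Ebert, \emph{A vanishing theorem for characteristic classes of
odd-dimensional manifold bundles}, J. Reine Angew. Math. \textbf{684} (2013),
1--29.

\bibitem{Eb2} J. Ebert, \emph{Algebraic independence of generalized
MMM-classes}, Algebr. Geom. Topol. \textbf{11} (2011), 69--105.

\bibitem{GR} F. Galaz-Garcia and M. Radeschi, \emph{Singular Riemannian
foliations and applications to positive and non-negative curvature}, J. Topol.
\textbf{8} (2015), 603--620.

\bibitem{GG} D. Gromoll and K. Grove, \emph{The low-dimensional metric
foliations of Euclidean spheres}, J. Differential Geom. \textbf{28} (1988),
143--156.

\bibitem{HLLR} F. Hebestreit, M. Land, W. L\"uck, and O. Randal-Williams,
\emph{A vanishing theorem for tautological classes of aspherical manifolds},
Geom. Topol. \textbf{25} (2021), 47--110.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on
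topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies
\textbf{88}, Princeton University Press, 1977.

\bibitem{LS} Y. Lin and R. Sjamaar, \emph{Cohomological localization for
transverse Lie algebra actions on Riemannian foliations}, arXiv:1806.01908.

\bibitem{LW} A. Lytchak and B. Wilking, \emph{Riemannian foliations of spheres},
Geom. Topol. \textbf{20} (2016), 1257--1274.

\bibitem{Mei} X.-M. Mei, \emph{Note on the residues of the singularities of a
Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{89} (1983), 359--366.

\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic classes},
Ann. of Math. Studies \textbf{76}, Princeton University Press, 1974.

\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics
\textbf{73}, Birkh\"auser, Boston, 1988.

\bibitem{No} S. P. Novikov, \emph{Topological invariance of rational classes of
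Pontrjagin}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 298--300.

\bibitem{PR} I. Prokhorenkov and K. Richardson, \emph{Singular Riemannian flows
and characteristic numbers}, arXiv:1708.04334.

\bibitem{Th} W. P. Thurston, \emph{Existence of codimension-one foliations},
Ann. of Math. (2) \textbf{104} (1976), 249--268.

\bibitem{To} D. T\"oben, \emph{Localization of basic characteristic classes},
Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), 537--570.

\end{thebibliography}
\end{document}
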